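\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}{Example}[section]
\newtheorem{conv}{Convention}[section]

\title[Sharp/flat invariants of congruent curves]{Congruences and Iwasawa invariants of sharp/flat $2$-adic $L$-functions for elliptic curves with the same $2$-torsion}
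\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Iwasawa theory at $p=2$, supersingular reduction, congruences, cubic fields, quadratic twists, limit laws}
\subjclass[2020]{11R23 (Primary), 11F33, 11F67, 11G05, 11N60}

\begin{document}

\begin{abstract}
We determine exactly when two elliptic curves over $\Q$ with good supersingular reduction at $2$ have sharp/flat $2$-adic $L$-functions that are congruent modulo $2$ up to Euler factors. An isomorphism of the $2$-torsion modules is necessary but not sufficient: it must also match two distinguished real points. For all such pairs we prove an explicit formula for the difference of the $\lambda$-invariants. It contains Adachi's formula for quadratic twists, with no hypothesis on the conductor, the sign of the twist, or the $\mu$-invariant. The criterion extends to weight-two newforms and to congruences of higher depth. As applications, we find the asymptotic number of quadratic twists with a given $\lambda$-invariant, and we show that the $\lambda$-invariants in a twist family follow the limit laws of the St.~Petersburg game.
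\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Congruent modular forms are expected to have congruent $p$-adic $L$-functions, and hence $\lambda$-invariants that differ only by local terms. At $p=2$, every elliptic curve is congruent to all of its quadratic twists. Matsuno \cite{Mat08} worked out the resulting formula in the good ordinary case. In the supersingular case one uses the \emph{sharp/flat} functions of Sprung \cite{Spr17}, which extend the plus/minus functions of Pollack \cite{Pol03}, and the corresponding formula is due to Adachi \cite{Ada}. This paper finds the full range of pairs of curves for which a congruence of this kind holds, and proves the formula throughout that range.

By a \emph{supersingular curve} we mean an elliptic curve $E/\Q$ with good supersingular reduction at $2$. Let $N_E$ be its conductor and let $\omega$ be the nontrivial character modulo $4$. For $*\in\{\sharp,\flat\}$ and $i\in\{0,1\}$, we write $L^*(E,\omega^i)\in\Z_2[[T]]$ for Sprung's function, and $\mu^*(E,\omega^i)$, $\lambda^*(E,\omega^i)$ for its Iwasawa invariants. For an odd prime $\ell$, put $n_\ell:=\ord_2((\ell^2-1)/8)$. Adachi \cite[Theorems 1.1 and 1.3]{Ada} proves a congruence between the functions of $E$ and of its twist $E^D$, and deduces
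\begin{equation}\label{eq:Adachi}
\lambda^*(E^D,\omega^i)=\lambda^*(E,\omega^i)+\sum_{\ell\mid (D,N_E)}2^{n_\ell}+\sum_{\substack{\ell\mid D,\ \ell\nmid N_E\\ 2\mid\#E(\F_\ell)}}2^{n_\ell+1}
\end{equation}
for square-free $D\equiv1\bmod4$, provided that $N_E$ is square-free, $D>0$ and $\mu^*(E,\omega^i)=0$.

Our results are stated in terms of cubic fields. Write $E$ as $y^2=F(x)$ with a monic cubic $F\in\Q[x]$. The Galois group of $F$ is $\mathfrak S_3$ \cite[Proposition 2.1]{Ada}. Define two \emph{subfields of $\R$} by
\[
K_0(E):=\Q(\text{smallest real root of }F),\qquad K_1(E):=\Q(\text{largest real root of }F).
\]
They do not depend on the equation. They coincide if $E$ has negative discriminant, and are distinct conjugate fields otherwise.

For an odd integer $d$, define $t(d)\in\Z_2$ by $d=\pm5^{t(d)}$ and put $\sigma_d:=(1+T)^{-t(d)}$. Let $\cR\subset\Z_2[[T]]$ be the ring of finite linear combinations of the $\sigma_d$. It contains the Euler factors at all odd primes. We write $L_S^*(E,\omega^i)$ for the function with the Euler factors at a finite set $S$ removed; see \eqref{eq:LS}.

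\begin{thm}[Theorem \ref{thm:cong} and Lemma \ref{lem:mark}]\label{thm:A}
Let $E,E'$ be supersingular curves, let $i,j\in\{0,1\}$, and let $S$ be a finite set of odd primes containing those that divide $N_EN_{E'}$. The following are equivalent.
\begin{enumerate}
\item[(a)] $K_i(E)=K_j(E')$ as subfields of $\R$.
\item[(b)] $L_S^*(E,\omega^i)\equiv L_S^*(E',\omega^j)\bmod2$ for both $*=\sharp$ and $*=\flat$.
\item[(c)] For at least one $*$, there are $P,Q\in\cR$, nonzero modulo $2$, such that
\[
P\,L^*(E,\omega^i)\equiv Q\,L^*(E',\omega^j)\bmod2.
\]
\end{enumerate}
\end{thm}

Theorem \ref{thm:cong} proves such an equivalence for weight-two newforms of odd level that are non-ordinary at $2$, with any coefficient field and nebentypus, and modulo any power of a uniformizer.

For odd $p$, an isomorphism of residual representations is what gives the congruence in the work of Greenberg--Vatsal \cite{GV00}, Emerton--Pollack--Weston \cite{EPW06} and, at non-ordinary primes, Corpuz--Lei \cite{CL25}. The implication (a)$\Rightarrow$(b) follows their method, which combines the removal of Euler factors with multiplicity one. The difference at $p=2$ is that complex conjugation need not split the two-dimensional residual eigenspace, so one has to locate each modular symbol inside it. In the converse direction, Kramer-Miller \cite[\S3]{KM15} derives congruences of forms from congruences of twisted $L$-values for odd $p$. The implication (c)$\Rightarrow$(a) needs only one of the two signed functions, on one branch.

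To state the formula for the $\lambda$-invariants, put
\[
w(E):=\sum_{\substack{\ell\mid N_E\\ E(\Q_\ell)[2]\neq0}}2^{n_\ell}\ord_\ell(N_E).
\]

\begin{thm}[Theorems \ref{thm:formula} and \ref{thm:three}]\label{thm:B}
Fix $*\in\{\sharp,\flat\}$. For every supersingular curve $E$ and $i\in\{0,1\}$, we have $\mu^*(E,\omega^i)=0$ and
\[
\lambda^*(E,\omega^i)=\lambda^*(K)+w(E),
\]
where the integer $\lambda^*(K)$ depends only on the subfield $K=K_i(E)$ of $\R$.

If $K$ is totally real, then all three of its conjugates arise from supersingular curves. The values of $\lambda^*$ on them are $a$, $a$, $a+2b$ in some order, with integers $a$ and $b\geq1$.
\end{thm}

So the direct analogue of the Greenberg--Vatsal formula, with only $E[2]\cong E'[2]$ assumed, holds in every class of negative discriminant and fails in \emph{every} class of positive discriminant. The smallest real root also determines the real local condition in $2$-descent \cite{BK77}. For Selmer groups of curves that are ordinary at $2$, Lin--Yin \cite{LY26} observed that $E[2]$ does not control the $\mu$-invariant, and compared $4$-torsion instead.

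\begin{rem}
We do not claim the vanishing of $\mu$ as new. He--Yan \cite[Corollary 1.13]{HY26} prove it for trivial nebentypus, $i=0$ and $a_2=0$, and their valuation formula \cite[Theorems 1.7 and 1.12]{HY26} also covers $a_2\neq0$. We need a non-vanishing statement for differences of symbols of two forms (Proposition \ref{prop:rigid}). We prove it directly, and it gives $\mu=0$ in all the cases used here.
\end{rem}

Quadratic twists are a special case of Theorem \ref{thm:B}.

\begin{cor}[Corollary \ref{cor:twist}]\label{cor:C}
Let $E$ be a supersingular curve and let $D\equiv1\bmod4$ be square-free. Put $j=i$ if $D>0$, and $j=1-i$ if $D<0$. Then
\[
\lambda^*(E^D,\omega^i)=\lambda^*(E,\omega^j)+w(E^D)-w(E).
\]
\end{cor}

For square-free $N_E$ and $D>0$ this is \eqref{eq:Adachi}. The counterpart of \eqref{eq:Adachi} for Selmer groups is proved in \cite{AdaSel}.

We next consider statistics. Let $\cD(X)$ be the set of square-free $D\equiv1\bmod4$ with $0<D\leq X$. Following Hatley--Ray \cite{HR24}, Adachi \cite[Theorem 1.5]{Ada} shows under his hypotheses that each value $\lambda^*(E,\omega^i)+2r$, $r\geq 0$, is taken by $\gg X/(\log X)^{2/3}$ twists. We find the asymptotic count, and also the behavior of a typical twist.

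\begin{thm}[Theorems \ref{thm:count} and \ref{thm:limit}]\label{thm:D}
Fix a supersingular curve $E$, $*\in\{\sharp,\flat\}$ and $i\in\{0,1\}$.
\begin{enumerate}
\item For each integer $\nu$ that occurs as $\lambda^*(E^D,\omega^i)$ with $D\in\bigcup_X\cD(X)$, there are $c>0$ and an explicit integer $r\geq0$ such that
\[
\#\{D\in\cD(X)\mid\lambda^*(E^D,\omega^i)=\nu\}\sim c\,\frac{X(\log\log X)^r}{(\log X)^{2/3}}.
\]
If $N_E$ is square-free and $\nu-\lambda^*(E,\omega^i)$ is even, then $2r=\nu-\lambda^*(E,\omega^i)$.
\item For all but $o(X)$ elements $D$ of $\cD(X)$,
\[
\lambda^*(E^D,\omega^i)=\Bigl(\frac{2}{3\log2}+o(1)\Bigr)\log\log X\cdot\log\log\log X.
\]
The fluctuations have order $\log\log X$, and their limit laws along subsequences form an explicit one-parameter family. No affine normalization has a nondegenerate limit law as $X\to\infty$.
\end{enumerate}
\end{thm}

All the results concern analytic invariants. We do not express $\lambda^*(K)$, or the gap $b$, in terms of the arithmetic of $K$. Each $\lambda^*(K)$ can be computed from a single curve.

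\subsection*{Organization of the paper}
Section \ref{sec:L} sets up modular symbols and Sprung's functions, and proves the non-vanishing statement. Section \ref{sec:cong} contains the congruence criterion, the formula for the $\lambda$-invariants, and the comparison of conjugate cubic fields. Section \ref{sec:dist} treats the distribution in twist families, and Section \ref{sec:ex} gives two examples.

\section{Modular symbols and the sharp/flat functions}\label{sec:L}

Fix embeddings of $\overline\Q$ into $\C$ and $\overline{\Q_2}$. Let $\cO$ be the ring of integers of a finite extension of $\Q_2$, with uniformizer $\varpi$ and residue field $\F$. Put $\Lambda:=\cO[[T]]$ and $\Lambda_n:=\Lambda/((1+T)^{2^n}-1)$. From now on $\cR$ is the $\cO$-span of the $\sigma_d$.

A \emph{supersingular newform} is a weight-two newform $f$ of odd level $N_f$ and nebentypus $\varepsilon_f$, with coefficients $a_n(f)\in\cO$ and $a_2(f)\in\varpi\cO$. For the newform of a supersingular curve we take $\cO=\Z_2$.

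\subsection{Cohomology and periods}

We use the model of $X_1(M)$ over $\Q$ that classifies elliptic curves with a point of order $M$. Comparison with \'etale cohomology gives an action of $G_\Q$ on $H^1(X_1(M),\cO)$ that commutes with the Hecke and diamond operators. Complex conjugation acts through $z\mapsto-\bar z$. We shall use the following two results.

\begin{thm}\label{thm:known}
Let $M$ be odd. Let $h\in S_2(\Gamma_1(M))$ be a normalized eigenform for all Hecke and diamond operators, with eigenvalues in $\cO$ and $a_2(h)\in\varpi\cO$.
\begin{enumerate}
\item {\rm(Fontaine; see \cite[Theorem 2.6]{Edi92})} The residual Galois representation of $h$ is absolutely irreducible. Inertia at $2$ acts through the two fundamental characters of level two, which have order $3$.
\item {\rm(\cite[Theorem 9.2]{Edi92}; see also \cite[Proposition 2.4]{Buz00})} The subspace of $H^1(X_1(M),\F)$ on which all these operators act by the eigenvalues of $h$ has dimension $2$.
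\end{enumerate}
\end{thm}

For a supersingular newform $f$, let $H_f\subset H^1(X_1(N_f),\cO)$ be its eigenspace. This is a lattice of rank two in the dual of the $2$-adic representation of $f$, and $H_f/\varpi$ is absolutely irreducible.

Let $M$ be odd and let $\varepsilon:(\Z/M\Z)^\times\to\cO^\times$ be a character. A \emph{symbol of level $(M,\varepsilon)$} with values in an $\cO$-module $A$ is a function $\psi:\mathbb P^1(\Q)\to A$ such that $\psi(\infty)=0$ and
\begin{equation}\label{eq:symbol}
\psi(\gamma r)-\psi(\gamma\infty)=\varepsilon(d)\psi(r)\qquad\text{for }\gamma=\smat{a&b\\c&d}\in\Gamma_0(M).
\end{equation}
In particular $\psi(r+1)=\psi(r)$. The map $\gamma\mapsto\psi(\gamma\infty)$ is a homomorphism on $\Gamma_1(M)$ that kills the stabilizers of the cusps. For $M\geq5$, as will always be the case, it is therefore a class $[\psi]\in H^1(X_1(M),A)$. For a prime $q\nmid M$, the Hecke operator is
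\[
(\bT_q\psi)(r)=\sum_{u=0}^{q-1}\psi\Bigl(\frac{r+u}q\Bigr)+\varepsilon(q)\psi(qr).
\]
The next lemma is the usual Manin--Drinfeld argument.

\begin{lem}\label{lem:MD}
Let $f$ be a supersingular newform and let $M$ be an odd multiple of $N_f$. Let $\psi$ be a symbol of level $(M,\varepsilon_f)$ with $\bT_q\psi=a_q(f)\psi$ for all primes $q\nmid2M$. Then every value of $\psi$ lies in the $\cO$-module generated by the values of $[\psi]$. In particular, $[\psi]=0$ implies $\psi=0$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:known}(1), some element of inertia at $2$ has residual trace $1$. It fixes the $M$-th roots of unity. The Chebotarev theorem gives an odd prime $q\equiv1\bmod M$ with $a_q(f)\in\cO^\times$, and then $a_q(f)-q-1$ is a unit as well.

Write $r=a/c$ in lowest terms. The cusps $(r+u)/q$ and $qr$ are represented by primitive vectors congruent modulo $M$ to $(a+uc,c)$ and $(a,c)$. Hence they are $\Gamma_1(M)$-equivalent to $r$. By \eqref{eq:symbol}, $(a_q(f)-q-1)\psi(r)$ is a sum of $q+1$ values of $[\psi]$.
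\end{proof}

\begin{conv}\label{conv:periods}
For $i\in\{0,1\}$ put
\[
\varphi_{f,i}(r):=\frac{2\pi\mathrm i}{\Omega_{f,i}}\Bigl(\int_{\infty}^{r}f(z)\,dz+(-1)^i\int_{\infty}^{-r}f(z)\,dz\Bigr),
\]
where $\Omega_{f,i}$ is a Shimura period \cite{Shi77}. We scale the period so that $x_{f,i}:=[\varphi_{f,i}]$ generates the submodule of $H_f$ on which complex conjugation acts by $(-1)^i$.
\end{conv}

Thus $x_{f,i}\notin\varpi H_f$, and $\varphi_{f,i}$ is $\cO$-valued by Lemma \ref{lem:MD}. In the notation of \cite{Ada}, $\varphi_{f,i}=2[\,\cdot\,]_f^\pm$. The periods used there are those for which the numbers $\varphi_{f,i}(\gamma\infty)$, $\gamma\in\Gamma_0(N_f)$, generate $\Z$. By Lemma \ref{lem:MD} they agree with ours up to $2$-adic units. So do the N\'eron periods, by \cite[Proposition 3.3]{Ada}.

\subsection{Mazur--Tate elements and Sprung's pair}

For a symbol $\psi$ with values in $A=\cO$ or $\cO/\varpi^m$, and for $n\geq0$, put
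\[
\theta_n(\psi):=\sum_{\substack{b\bmod2^{n+2}\\ b\equiv1\bmod4}}\psi\Bigl(\frac b{2^{n+2}}\Bigr)(1+T)^{t(b)}\in\Lambda_n\otimes A.
\]
The elements $(1+T)^{t(b)}$ form a basis of $\Lambda_n$. For $\psi=\varphi_{f,i}$ we obtain the $\omega^i$-component of the Mazur--Tate element of $f$.

Suppose that $\bT_2\psi=a\psi$ with a given $a\in\varpi\cO$. We say that a pair $(Y^\sharp,Y^\flat)$ in $\Lambda\otimes A$ \emph{represents} $\psi$ if the sequence
\begin{equation}\label{eq:rec}
Y_0=Y^\flat,\qquad Y_1=Y^\sharp,\qquad Y_{n+1}=aY_n-\varepsilon(2)\Phi_{2^n}(1+T)Y_{n-1}
\end{equation}
satisfies $Y_n=\theta_n(\psi)$ in $\Lambda_n\otimes A$ for every $n\geq0$. Here $\Phi_{2^n}$ is the cyclotomic polynomial.

\begin{thm}[Sprung {\cite[Theorem 2.14, Corollary 5.6]{Spr17}}]\label{thm:Sprung}
Up to a common sign, which we ignore, the pair $(L^\sharp(f,\omega^i),L^\flat(f,\omega^i))\in\Lambda^2$ represents $\varphi_{f,i}$.
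\end{thm}

This is the coordinate form of Sprung's identity in $\Lambda_n^2$,
\[
(L^\sharp,L^\flat)C_1\cdots C_n=\pm\bigl(\theta_n,\Phi_{2^n}(1+T)\theta_{n-1}\bigr)\smat{a&1\\-\varepsilon(2)&0},\qquad C_n=\smat{a&1\\-\varepsilon(2)\Phi_{2^n}(1+T)&0},
\]
whose left side is $(Y_{n+1},Y_n)$. See also \cite[\S\S2.3, 3.3]{Ada}.

\subsection{Symbols vanishing at dyadic cusps}

Generation of homology by cusps with prime-power denominators has been studied in connection with $\mu$-invariants by Kim--Sun \cite{KS} and He--Yan \cite{HY26}. As in \cite{HY26}, our main input comes from the congruence subgroup problem. We use it in the following form.

\begin{thm}[Vaserstein \cite{Vas72}, Liehl \cite{Lie81}]\label{thm:Vas}
Let $R=\Z[1/2]$ and let $M$ be odd. The matrices $\smat{1&x\\0&1}$ and $\smat{1&0\\Mx&1}$, $x\in R$, generate the group of all $\smat{a&b\\c&d}\in\SL_2(R)$ with $a-1,\,c,\,d-1\in MR$.
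\end{thm}

We regard primitive vectors in $\Z^2$ as cusps. Let $v,v'$ be primitive vectors such that $M$ divides the second coordinate of $v$ and $\det(v,v')=2^n$. Choose $\gamma\in\Gamma_0(M)$ with first column $v$. Then $\gamma^{-1}v'$ is a primitive vector $(b,2^n)$, and \eqref{eq:symbol} gives
\begin{equation}\label{eq:edge}
\psi(v')-\psi(v)\in\cO^\times\cdot\psi(b/2^n).
\end{equation}

\begin{lem}\label{lem:dyadic}
Let $\psi$ be a symbol of level $(M,\varepsilon)$.
\begin{enumerate}
\item If $\psi$ vanishes on $\Z[1/2]$, then $[\psi]=0$.
\item Suppose that $\psi(b/2^n)=0$ for all odd $b$ and all $n\geq2$ of one parity. Then, for each $n\geq2$ of the other parity, $\psi(b/2^n)$ is independent of the odd integer $b$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $G$ be the group in Theorem \ref{thm:Vas}. After scaling by powers of $2$, the columns of any $\gamma\in G$ become vectors to which \eqref{eq:edge} applies. Hence $\psi(\gamma\infty)=\psi(\gamma0)$. The left side is unchanged when $\gamma$ is multiplied on the right by an upper triangular generator. The right side is unchanged by a lower triangular one. So both are constant on $G$, with value $\psi(\infty)=0$. Finally, $G$ contains $\Gamma_1(M)$.

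(2) It suffices to compare $b\equiv1$ and $b'\equiv3\bmod4$. Write $b'-b=2u$ with $u$ odd. Choose an even $s>0$ with $2^s\equiv1\bmod Mu$, and put
\[
h:=(2^s-1)/u,\qquad v:=(b'h+2,\ 2^nh).
\]
Since $h$ is an odd multiple of $M$, the vector $v$ is primitive and $M$ divides its second coordinate. Moreover,
\[
\det\bigl(v,(b',2^n)\bigr)=2^{n+1},\qquad\det\bigl(v,(b,2^n)\bigr)=2^n(2uh+2)=2^{n+1+s}.
\]
Both exponents have the parity at which $\psi$ vanishes. By \eqref{eq:edge}, $\psi(b/2^n)=\psi(v)=\psi(b'/2^n)$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\psi$ be an $\cO/\varpi^m$-valued symbol of level $(M,\varepsilon)$ that is even or odd under $r\mapsto-r$. Suppose that $\bT_2\psi=a\psi$ with $a\in\varpi\cO$, and that $(Y^\sharp,Y^\flat)$ represents $\psi$.
\begin{enumerate}
\item If $\psi=0$, then $Y^\sharp=Y^\flat=0$.
\item If $Y^\sharp=0$ or $Y^\flat=0$, then $[\psi]=0$.
\end{enumerate}
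\end{prop}

\begin{proof}
Suppose that the pair is nonzero. Multiply it and $\psi$ by the largest power of $\varpi$ that does not kill the pair. We obtain a symbol $\psi'$ represented by a nonzero pair $(Z^\sharp,Z^\flat)$ in $\varpi^{m-1}\Lambda/\varpi^m\Lambda\cong\F[[T]]$. Since $a\equiv0$ and $\Phi_{2^n}(1+T)\equiv T^{2^{n-1}}$ modulo $\varpi$, the recursion \eqref{eq:rec} gives
\begin{equation}\label{eq:mod}
\theta_n(\psi')=\varepsilon(2)^{\lfloor n/2\rfloor}\,T^{\lfloor2^n/3\rfloor}Z^{*}\quad\text{in }\F[T]/(T^{2^n}),
\end{equation}
where $*=\sharp$ for odd $n$ and $*=\flat$ for even $n$. Hence $T\theta_n(\psi')\neq0$ for some $n$. This proves (1).

Assume in addition that one member of the pair is zero. Then $\theta_n(\psi')=0$ for all $n$ of one parity. As $\psi'$ is even or odd, it satisfies the hypothesis of Lemma \ref{lem:dyadic}(2). So, for every $n$, all coefficients of $\theta_n(\psi')$ in the basis $(1+T)^{t(b)}$ are equal. This gives $T\theta_n(\psi')=0$ for every $n$, a contradiction.

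Under the hypothesis of (2), both members are therefore zero. Hence $\psi(b/2^n)=0$ for all odd $b$ and all $n\geq2$. The relation
\[
\varepsilon(2)\psi(2r)=a\psi(r)-\psi(r/2)-\psi((r+1)/2)
\]
extends this to $n=1$ and then to $n=0$. Now apply Lemma \ref{lem:dyadic}(1).
\end{proof}

\begin{cor}[cf.\ \cite{HY26}]\label{cor:mu}
For every supersingular newform $f$ and all $*$ and $i$, we have $\mu^*(f,\omega^i)=0$.
\end{cor}

\begin{proof}
The class of $\varphi_{f,i}\bmod\varpi$ is nonzero, since $H_f$ is saturated in $H^1(X_1(N_f),\cO)$. Apply Proposition \ref{prop:rigid}(2) with $m=1$.
\end{proof}

\section{Sharp/flat Iwasawa invariants of congruent forms}\label{sec:cong}

We compare two forms by placing their cohomology classes on one modular curve. The Galois action then tells us when the two classes are proportional.

\subsection{Change of level}

For an odd integer $d>0$, put $(V_d\psi)(r):=\psi(dr)$. If $M$ is an odd multiple of $dN_f$, then $V_d$ sends symbols of level $(N_f,\varepsilon_f)$ to symbols of level $(M,\varepsilon_f)$. It commutes with $\bT_q$ for all $q\nmid M$, including $q=2$. On cohomology it is the pullback along the map $X_1(M)\to X_1(N_f)$, $z\mapsto dz$, which is defined over $\Q$. The substitution $b\mapsto\omega(d)db$ shows that
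\[
\theta_n(V_d\varphi_{f,i})=\omega^i(d)\sigma_d\,\theta_n(\varphi_{f,i}).
\]
Given $P\in\cR$, choose an expression $P=\sum_{d>0}c_d\sigma_d$ and put
\[
\beta_P:=\sum_dc_d\,\omega^i(d)V_d.
\]
Then $\beta_P\varphi_{f,i}$ is represented by $(PL^\sharp(f,\omega^i),PL^\flat(f,\omega^i))$. Let $M$ be an odd common multiple of the integers $dN_f$ that occur.

\begin{lem}\label{lem:inj}
If $P\notin\varpi\Lambda$, then for every $m\geq1$ the $G_\Q$-equivariant map
\[
\beta_P:H_f/\varpi^m\longrightarrow H^1(X_1(M),\cO/\varpi^m)
\]
is injective.
\end{lem}

\begin{proof}
A map of finite free $\cO$-modules that is injective modulo $\varpi$ is split injective, so we may take $m=1$. As $H_f/\varpi$ is irreducible, the map is injective or zero. If it were zero, Lemma \ref{lem:MD} would give $\beta_P\varphi_{f,i}\equiv0\bmod\varpi$. Then $PL^\sharp(f,\omega^i)\equiv0\bmod\varpi$ by Proposition \ref{prop:rigid}(1), contrary to Corollary \ref{cor:mu}.
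\end{proof}

For an odd prime $\ell$, let $\cE_\ell(f,X):=1-a_\ell(f)X+\varepsilon_f(\ell)\ell X^2$, where $\varepsilon_f(\ell)=0$ if $\ell\mid N_f$. Let $e_\ell(f)$ be the multiplicity of $X=1$ as a root of $\cE_\ell(f,X)\bmod\varpi$. For a finite set $S$ of odd primes, define
\begin{equation}\label{eq:LS}
L^*_S(f,\omega^i):=L^*(f,\omega^i)\prod_{\ell\in S}\cE_\ell\bigl(f,\ell^{-1}\omega^i(\ell)\sigma_\ell\bigr).
\end{equation}
Since $\ord_2t(\ell)=n_\ell$, the series $\sigma_\ell-1$ has order $2^{n_\ell}$ in $\F[[T]]$. So each factor of the product is nonzero modulo $\varpi$, and
\begin{equation}\label{eq:lambdaS}
\lambda\bigl(L_S^*(f,\omega^i)\bigr)=\lambda^*(f,\omega^i)+\sum_{\ell\in S}2^{n_\ell}e_\ell(f).
\end{equation}
The operator attached to the product in \eqref{eq:LS} is $\beta_{f,S}:=\prod_{\ell\in S}\cE_\ell(f,\ell^{-1}V_\ell)$.

\subsection{The congruence criterion}

\begin{thm}\label{thm:cong}
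Let $f,g$ be supersingular newforms, let $i,j\in\{0,1\}$, and let $m\geq1$. Assume that
\begin{equation}\label{eq:standing}
a_2(f)\equiv a_2(g),\qquad\varepsilon_f\equiv\varepsilon_g,\qquad(-1)^i\equiv(-1)^j\pmod{\varpi^m},
\end{equation}
where the characters are compared on integers prime to $N_fN_g$. Let $S$ be a finite set of odd primes containing those that divide $N_fN_g$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is an $\cO[G_\Q]$-isomorphism $H_f/\varpi^m\to H_g/\varpi^m$ that sends $x_{f,i}$ to $x_{g,j}$.
\item[(b)] There is $u\in\cO^\times$ such that $L_S^*(f,\omega^i)\equiv uL_S^*(g,\omega^j)\bmod\varpi^m$ for both $*$.
\item[(c)] For at least one $*$, there are $P,Q\in\cR\setminus\varpi\Lambda$ such that $PL^*(f,\omega^i)\equiv QL^*(g,\omega^j)\bmod\varpi^m$.
\end{enumerate}
\end{thm}

For $m=1$, the first and third conditions in \eqref{eq:standing} are automatic, and the second follows from (a). For elliptic curves and $m=1$, all three are automatic.

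\begin{proof}
(a)$\Rightarrow$(b). Let $M$ be a multiple of $N_fN_g\prod_{\ell\in S}\ell^2$ with no prime factor outside $S$. Let $f_S$ be obtained from $f$ by deleting the Fourier coefficients whose index is divisible by a prime of $S$. It is an eigenform of level $M$, with eigenvalue $0$ at each $\ell\in S$ and $a_q(f)$ at each $q\notin S$. Since $\int_\infty^rf(dz)\,dz=d^{-1}\int_\infty^{dr}f(z)\,dz$, the symbols $\beta_{f,S}\varphi_{f,0}$ and $\beta_{f,S}\varphi_{f,1}$ are the even and odd period symbols of $f_S$. The classes $x_{f,0},x_{f,1}$ span $H_f[1/2]$. Hence $\beta_{f,S}(H_f)$ lies in the eigenspace of $f_S$. The same holds for $g$.

Taking traces of Frobenius in (a) and using \eqref{eq:standing}, we see that all eigenvalues of $f_S$ and $g_S$ agree modulo $\varpi^m$. Let $H\subset H^1(X_1(M),\cO/\varpi^m)$ be their common eigenspace. By Theorem \ref{thm:known}(2), $H[\varpi]$ has dimension $2$, so $H$ has length at most $2m$. Lemma \ref{lem:inj} now shows that
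\begin{equation}\label{eq:isos}
H_f/\varpi^m\xrightarrow{\ \beta_{f,S}\ }H\xleftarrow{\ \beta_{g,S}\ }H_g/\varpi^m
\end{equation}
are both isomorphisms.

By Burnside's theorem and Nakayama's lemma, $\cO[G_\Q]$ maps onto $\mathrm{End}_\cO(H_f/\varpi^m)$. So every equivariant automorphism of $H_f/\varpi^m$ is a scalar. The isomorphism $\beta_{g,S}^{-1}\beta_{f,S}$ is therefore a unit multiple of the one in (a), and $\beta_{f,S}x_{f,i}=u\beta_{g,S}x_{g,j}$ in $H$ for some $u\in\cO^\times$. By Lemma \ref{lem:MD},
\[
\beta_{f,S}\varphi_{f,i}\equiv u\beta_{g,S}\varphi_{g,j}\bmod\varpi^m.
\]
The recursions \eqref{eq:rec} for $f$ and $g$ agree modulo $\varpi^m$. Applying Proposition \ref{prop:rigid}(1) to the difference gives (b).

(b)$\Rightarrow$(c). Take for $P$ and $u^{-1}Q$ the products of Euler factors in \eqref{eq:LS}.

(c)$\Rightarrow$(a). Form $\beta_P$ for $(f,i)$ and $\beta_Q$ for $(g,j)$, at a common odd level $M$. By \eqref{eq:standing},
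\[
\psi:=\beta_P\varphi_{f,i}-\beta_Q\varphi_{g,j}\bmod\varpi^m
\]
satisfies the hypotheses of Proposition \ref{prop:rigid}. By (c), it is represented by a pair with one member equal to zero. Hence $[\psi]=0$, that is, $\beta_Px_{f,i}=\beta_Qx_{g,j}$ in $H^1(X_1(M),\cO/\varpi^m)$.

By irreducibility and Nakayama's lemma, $x_{f,i}$ generates $H_f/\varpi^m$ as an $\cO[G_\Q]$-module, and $x_{g,j}$ generates $H_g/\varpi^m$. So $\beta_P$ and $\beta_Q$ have the same image. They are injective by Lemma \ref{lem:inj}, and $\beta_Q^{-1}\beta_P$ is the required isomorphism.
\end{proof}

Together with \eqref{eq:lambdaS}, the case $m=1$ gives the following formula.

\begin{cor}\label{cor:EPW}
Let $f,g$ be supersingular newforms and let $S$ be as above. If some $\cO[G_\Q]$-isomorphism $H_f/\varpi\to H_g/\varpi$ sends $x_{f,i}$ to $x_{g,j}$, then for both $*$,
\[
\lambda^*(g,\omega^j)=\lambda^*(f,\omega^i)+\sum_{\ell\in S}2^{n_\ell}\bigl(e_\ell(f)-e_\ell(g)\bigr).
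\]
\end{cor}

\begin{rem}
Let $\chi$ be an $\cO$-valued Dirichlet character of odd conductor and $2$-power order, and let $g$ be the newform of $f\otimes\chi$. Then $H_g\cong H_f\otimes\chi^{-1}$ and $\chi\equiv1\bmod\varpi$. So the corollary applies with $(-1)^j=\chi(-1)(-1)^i$, and gives a Kida-type formula for twists of any $2$-power order.
\end{rem}

\subsection{The formula for elliptic curves}

The next lemma completes the proof of Theorem \ref{thm:A}.

\begin{lem}\label{lem:mark}
Let $f,g$ be the newforms of supersingular curves $E,E'$. The stabilizer of $x_{f,i}\in H_f/2$ in $G_\Q$ has fixed field $K_i(E)$. Condition {\rm(a)} of Theorem \ref{thm:cong} holds for $m=1$ if and only if $K_i(E)=K_j(E')$.
\end{lem}

\begin{proof}
As $E[2]$ is irreducible, all stable lattices in $H_f[1/2]$ are homothetic. The Weil pairing then gives $H_f\cong T_2(E)(-1)$, where $T_2(E)$ is the Tate module. Complex conjugation acts on $\Z_2(-1)$ by $-1$. So $x_{f,0}$ corresponds, up to a unit, to a primitive purely imaginary period of $E$, and $x_{f,1}$ to a primitive real period. Their images in $E[2]$ are the corresponding half-periods, which are real points of order $2$.

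If the discriminant is negative, there is only one such point. If it is positive, the period lattice is rectangular. The Weierstrass function then takes the smallest root at the imaginary half-period and the largest root at the real one. This proves the first assertion.

The set $E[2]\setminus\{0\}$ is a transitive $G_\Q$-set. Two pointed transitive $G_\Q$-sets are isomorphic exactly when the base points have the same stabilizer. Every bijection between the nonzero vectors of two planes over $\F_2$ is linear, so the second assertion follows.
\end{proof}

Write $e_\ell(E)$ for $e_\ell(f)$. It equals $2$ if $E$ has good reduction at $\ell$ and $\#E(\F_\ell)$ is even, $1$ if the reduction is multiplicative, and $0$ in all other cases.

\begin{lem}\label{lem:local}
Let $\ell$ be odd. Then $e_\ell(E)=2-\ord_\ell(N_E)$ if $E(\Q_\ell)[2]\neq0$, and $e_\ell(E)=0$ otherwise.
\end{lem}

\begin{proof}
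For good reduction, use $E(\Q_\ell)[2]\cong E(\F_\ell)[2]$. For multiplicative reduction, $\ord_\ell(N_E)=1$, and $-1$ in the Tate parametrization gives a $\Q_\ell$-rational point of order $2$. For additive reduction, $e_\ell(E)=0$. If in this case $E(\Q_\ell)[2]\neq0$, then $\Q_\ell(E[2])/\Q_\ell$ has degree at most $2$. It is therefore tame, and $\ord_\ell(N_E)=2$.
\end{proof}

\begin{thm}\label{thm:formula}
Let $E,E'$ be supersingular curves with $K_i(E)=K_j(E')=K$. Then, for both $*$,
\[
\lambda^*(E,\omega^i)-w(E)=\lambda^*(E',\omega^j)-w(E').
\]
We denote this integer by $\lambda^*(K)$.
\end{thm}

\begin{proof}
Let $S$ be a finite set of odd primes containing those that divide $N_EN_{E'}$. By \eqref{eq:lambdaS} and Lemma \ref{lem:local},
\begin{equation}\label{eq:shift}
\lambda\bigl(L_S^*(E,\omega^i)\bigr)=\lambda^*(E,\omega^i)-w(E)+\sum_{\ell\in S,\ E(\Q_\ell)[2]\neq0}2^{n_\ell+1}.
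\end{equation}
The last sum depends only on $S$ and $E[2]$. By Theorem \ref{thm:A}, the left side is the same for $(E,i)$ and $(E',j)$.
\end{proof}

For an odd prime $\ell$, put $\delta(\ell):=2^{n_\ell}\bigl(e_\ell(E)-e_\ell(E^{\omega(\ell)\ell})\bigr)$. For odd square-free $D$, put $\delta(D):=\sum_{\ell\mid D}\delta(\ell)$.

\begin{cor}\label{cor:twist}
Let $D\equiv1\bmod4$ be square-free. Put $j=i$ if $D>0$, and $j=1-i$ if $D<0$. Then
\[
\lambda^*(E^D,\omega^i)-\lambda^*(E,\omega^j)=w(E^D)-w(E)=\delta(D).
\]
\end{cor}

\begin{proof}
The twist is unramified at $2$, so $E^D$ is a supersingular curve. Twisting multiplies the roots of the cubic by $D$. Hence $K_i(E^D)=K_j(E)$, and Theorem \ref{thm:formula} gives the first equality. The second follows from Lemma \ref{lem:local}, because $e_\ell$ is unchanged by a quadratic twist that is unramified at $\ell$.
\end{proof}

\subsection{Conjugate cubic fields}

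We first record the parity of the invariants.

\begin{lem}\label{lem:parity}
For every supersingular curve $E$ and both $i$,
\[
\lambda^\sharp(E,\omega^i)\equiv t(N_E),\qquad\lambda^\flat(E,\omega^i)\equiv t(N_E)+1\pmod2.
\]
\end{lem}

\begin{proof}
Let $f$ be the newform of $E$. The Fricke involution gives $\varphi_{f,i}(b/2^{n+2})=\pm\varphi_{f,i}(b'/2^{n+2})$ when $bb'N_E\equiv-1\bmod2^{n+2}$ \cite[Chapter I, \S17]{MTT86}. So the reduction $\bar\theta_n\in\F_2[T]/(T^{2^n})$ of $\theta_n(\varphi_{f,i})$ satisfies
\[
\bar\theta_n(T)=(1+T)^{-t(N_E)}\,\bar\theta_n\bigl(T/(1+T)\bigr).
\]
By \eqref{eq:mod}, $\bar\theta_n=T^eU(T)$ with a unit $U$ and $e=\lfloor2^n/3\rfloor+\lambda^*(E,\omega^i)$, where $*$ is given by the parity of $n$. Take $n\geq2$ so large that $e+2\leq2^n$. Since $U(T/(1+T))\equiv U(T)\bmod T^2$, we get $(1+T)^{-t(N_E)-e}\equiv1\bmod T^2$. Thus $e\equiv t(N_E)\bmod2$. Finally, $\lfloor2^n/3\rfloor$ is even for odd $n$ and odd for even $n\geq2$.
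\end{proof}

\begin{thm}\label{thm:three}
Let $E$ be a supersingular curve of positive discriminant, and let $K^{(1)},K^{(2)},K^{(3)}\subset\R$ be the cubic subfields of $\Q(E[2])$. There are supersingular curves $E_1,E_2,E_3$ with $K_0(E_k)=K^{(k)}$. For any such curves, any finite set $S$ of odd primes containing their bad primes, and both $*$,
\begin{equation}\label{eq:sum}
L_S^*(E_1,\omega^0)+L_S^*(E_2,\omega^0)+L_S^*(E_3,\omega^0)\equiv0\bmod2.
\end{equation}
Two of the integers $\lambda^*(K^{(k)})$ are equal, and the third exceeds them by a positive even number.
\end{thm}

\begin{proof}
After translating $x$, write $E$ as $y^2=\prod_k(x-\alpha_k)$ with $\alpha_1<\alpha_2<\alpha_3<0$. We may assume that $K^{(k)}=\Q(\alpha_k)$. For $s\in\Q$, the number $\alpha_k+s\alpha_k^2$ is irrational, so it generates $K^{(k)}$. Hence
\[
E(s):\quad y^2=\prod_k(x-\alpha_k-s\alpha_k^2)
\]
is an elliptic curve over $\Q$. Apply to $E(s)$ the change of variables that gives a minimal equation of $E=E(0)$. If $s$ is $2$-adically small, the resulting equation is $2$-integral and has the same reduction modulo $2$. So $E(s)$ is a supersingular curve.

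If $s$ is close in $\R$ to $-1/(2\alpha_k)>0$, then $\alpha_k+s\alpha_k^2$ is the smallest of the three roots. By weak approximation both conditions on $s$ can be met, and this gives $E_k$.

Let $f_k$ be the newform of $E_k$. The three modules $H_{f_k}/2$ are isomorphic to $E[2]$. Choose a level $M$ as in the proof of Theorem \ref{thm:cong} that works for all three forms. As in \eqref{eq:isos}, each $\beta_{f_k,S}$ maps $H_{f_k}/2$ isomorphically onto the same plane $H$ over $\F_2$. The vectors $\beta_{f_k,S}x_{f_k,0}$ are nonzero, and they have distinct stabilizers by Lemma \ref{lem:mark}. So they are the three nonzero vectors of $H$, and their sum is zero. Lemma \ref{lem:MD} and Proposition \ref{prop:rigid}(1) give \eqref{eq:sum}.

If three nonzero series in $\F_2[[T]]$ have sum zero, exactly two of them have the least order. By \eqref{eq:shift}, exactly two of the $\lambda^*(K^{(k)})$ are minimal. By Lemma \ref{lem:parity}, $\lambda^*(K_0(A))\equiv\lambda^*(K_1(A))\bmod2$ for every supersingular curve $A$. The choice $A=E$ compares $K^{(1)}$ with $K^{(3)}$, and $A=E_2$ compares $K^{(2)}$ with one of these. So all three integers have the same parity.
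\end{proof}

Theorem \ref{thm:B} now follows from Corollary \ref{cor:mu} and Theorems \ref{thm:formula} and \ref{thm:three}.

\section{Distribution of the invariants in twist families}\label{sec:dist}

Fix a supersingular curve $E$, $*$ and $i$. Implied constants may depend on $E$. For $D\in\cD(X)$, write
\[
\lambda_D:=\lambda^*(E^D,\omega^i)=\lambda_1+\delta(D).
\]
We divide the primes $\ell\nmid2N_E$ into the sets
\[
\cP_{\rm odd}:=\{\ell\mid\#E(\F_\ell)\text{ is odd}\},\qquad\cP_k:=\{\ell\mid\#E(\F_\ell)\text{ is even},\ n_\ell=k\}\quad(k\geq0).
\]
Then $\delta=0$ on $\cP_{\rm odd}$ and $\delta=2^{k+1}$ on $\cP_k$.

The number $\#E(\F_\ell)$ is odd exactly when Frobenius has order $3$ on $E[2]$. Also, $n_\ell\geq k$ exactly when $\ell\equiv\pm1\bmod2^{k+2}$. The field $\Q(E[2])$ is linearly disjoint from $\Q(\mu_{2^\infty})$ \cite[\S3.3]{Ada}. Therefore $\cP_{\rm odd}$ and $\cP_k$ are Frobenian sets of densities $1/3$ and $1/(3\cdot2^k)$. Each is divided equally between the two odd classes modulo $4$.

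\subsection{Twists with a prescribed invariant}

\begin{thm}\label{thm:count}
Let $\nu\in\Z$. For each positive square-free $d\mid N_E$, put $r_d:=(\nu-\lambda_1-\delta(d))/2$. If no $r_d$ is a nonnegative integer, then no $\lambda_D$ equals $\nu$. Otherwise let $r$ be the largest $r_d$ that is a nonnegative integer. Then, for some $c>0$,
\[
\#\{D\in\cD(X)\mid\lambda_D=\nu\}\sim c\,\frac{X(\log\log X)^r}{(\log X)^{2/3}}.
\]
\end{thm}

If $N_E$ is square-free, then $\delta(\ell)=2^{n_\ell}>0$ for $\ell\mid N_E$. This gives the value of $r$ stated in Theorem \ref{thm:D}(1).

\begin{proof}
Call a function \emph{regular} if it is holomorphic near every point of $\mathrm{Re}\,s\geq1$. We use Delange's Tauberian theorem \cite{Del54}. Suppose that $b_n\geq0$, that $\alpha>0$, and that for $\mathrm{Re}\,s>1$
\[
\sum_nb_nn^{-s}=(s-1)^{-\alpha}\sum_{u=0}^{\rho}G_u(s)\Bigl(\log\frac1{s-1}\Bigr)^u+G(s),
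\]
with $G$ and all $G_u$ regular and $G_\rho(1)\neq0$. Then
\[
\sum_{n\leq X}b_n\sim\frac{G_\rho(1)}{\Gamma(\alpha)}X(\log X)^{\alpha-1}(\log\log X)^\rho.
\]
We also use the fact that $\sum_{\ell\in\cP}\ell^{-s}-\eta\log\frac1{s-1}$ is regular when $\cP$ is a Frobenian set of density $\eta$ \cite[\S1]{Ser76}. In particular, $\sum_{\ell\in\cP}\omega(\ell)\ell^{-s}$ is regular for $\cP=\cP_{\rm odd}$ and $\cP=\cP_k$.

Write $D=dD'$ with $d=\gcd(D,N_E)$. The conditions on $D$ become $D'\equiv d\bmod4$ and $\delta(D')=2r_d$, with $D'$ square-free and prime to $2N_E$. They force $\rho:=r_d$ to be a nonnegative integer. The Dirichlet series of these $D'$ is $\frac12(A_1B_1+\omega(d)A_\omega B_\omega)$, where for $\chi\in\{1,\omega\}$
\[
A_\chi(s):=\prod_{\ell\in\cP_{\rm odd}}(1+\chi(\ell)\ell^{-s}),
\]
and $B_\chi(s)$ is the coefficient of $z^\rho$ in
\[
\prod_{k\geq0}\prod_{\ell\in\cP_k}\bigl(1+\chi(\ell)\ell^{-s}z^{2^k}\bigr)=\exp\Bigl(\sum_{k\geq0}\sum_{n\geq1}\frac{(-1)^{n-1}}n\,z^{n2^k}\sum_{\ell\in\cP_k}\frac{\chi(\ell)^n}{\ell^{ns}}\Bigr).
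\]
Only finitely many pairs $(k,n)$ contribute to this coefficient, and the prime sums with $n\geq2$ are regular.

It follows that $A_\omega B_\omega$ is regular. Next, $(s-1)^{1/3}A_1(s)$ is regular and positive at $s=1$. Finally, $B_1$ is a polynomial of degree $\rho$ in $\log\frac1{s-1}$ with regular coefficients. Its leading coefficient is $1/(3^\rho\rho!)$, which comes from $(k,n)=(0,1)$. Apply Delange's theorem with $\alpha=1/3$ and $X/d$ in place of $X$, and sum over $d$.
\end{proof}

\subsection{The invariant of a typical twist}

A prime of $\cP_k$ contributes $2^{k+1}$ and occurs with frequency proportional to $2^{-k}$. These are the stakes and odds of the St.~Petersburg game, and the laws below are those found for that game by Martin-L\"of \cite{ML85}, up to normalization. We need an estimate that is uniform in $k$.

\begin{lem}\label{lem:mertens}
Uniformly for $k\geq0$ and $x\geq16$,
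\[
\sum_{\ell\leq x,\ n_\ell\geq k}\frac1\ell\ll\frac{\log\log x}{2^k},\qquad\sum_{\ell\leq x,\ \ell\in\cP_k}\frac1\ell=\frac{\log\log x+O(k+1)}{3\cdot2^k}.
\]
\end{lem}

\begin{proof}
The primes in the first sum are $\equiv\pm1\bmod2^{k+2}$. Those below $2^{k+4}$ contribute $O(2^{-k})$. For the others, use the Brun--Titchmarsh inequality and partial summation.

The set $\cP_k$ is defined by four conjugacy classes in the Galois group of $\Q(E[2],\mu_{2^{k+3}})$. This field has degree $n\asymp2^k$, and its absolute discriminant $\Delta$ satisfies $\Delta^{1/n}\ll2^k$. By \cite[Theorems 1.3 and 1.4]{LO77}, for $\log x\geq10n(\log\Delta)^2$ the error term in the Chebotarev theorem for one class is
\[
O\bigl(x^\beta+x\exp(-c\sqrt{(\log x)/n})\bigr),\qquad1-\beta\gg\min\bigl(1/\log\Delta,\ \Delta^{-1/n}\bigr)\gg4^{-k},
\]
with an absolute $c>0$. Put $z:=\exp(C\cdot16^k)$ with $C$ sufficiently large. For $x\geq z$ we obtain
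\[
\#\{\ell\in\cP_k\mid\ell\leq x\}=\frac{\mathrm{Li}(x)}{3\cdot2^k}+O\Bigl(\frac x{(\log x)^2}\Bigr).
\]
By partial summation, the primes in $(z,x]$ contribute
\[
\frac{\log\log x-\log\log z}{3\cdot2^k}+O\Bigl(\frac1{\log z}\Bigr).
\]
Since $\log\log z\ll k+1$, the first estimate handles both the primes up to $z$ and the case $x<z$.
\end{proof}

For $1\leq\xi\leq2$, let $\mathcal S_\xi$ be the infinitely divisible law with characteristic function
\begin{equation}\label{eq:cf}
\tau\longmapsto\exp\Bigl(\mathrm i\tau\frac{\log\xi}{\log2}+\sum_{u\in\Z}\frac{e^{\mathrm i\tau2^u\xi}-1-\mathrm i\tau2^u\xi\,\mathbf 1_{u<0}}{2^u\xi}\Bigr).
\end{equation}
For large $X$, put $y:=\frac13\log\log X$. Let $h$ be the integer for which $\xi(X):=2^h/y$ lies in $[1,2)$.

\begin{thm}\label{thm:limit}
Choose $D$ uniformly from $\cD(X)$. If $X\to\infty$ along a sequence on which $\xi(X)\to\xi$, then
\[
\frac{\lambda_D}{2y}-\frac{\log y}{\log2}
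\]
converges in law to $\mathcal S_\xi$. Consequently $\lambda_D/(y\log y)\to2/\log2$ in probability as $X\to\infty$. There are no $A_X\in\R$ and $B_X>0$ for which $(\lambda_D-A_X)/B_X$ has a nondegenerate limit law as $X\to\infty$.
\end{thm}

\begin{proof}
We truncate and compare moments with an independent model, as in Billingsley's proof \cite{Bil69} of the Erd\H os--Kac theorem. The square-free sieve gives $\#\cD(X)\sim2X/\pi^2$ and, for odd square-free $d$,
\begin{equation}\label{eq:sieve}
\Pr(d\mid D)=\prod_{\ell\mid d}\frac1{\ell+1}+O(dX^{-1/2}).
\end{equation}
Trivially, $\Pr(\ell\mid D)\ll1/\ell$ for every $\ell$. Put $v_\ell:=2^{n_\ell}/y$. Then
\[
\frac{\lambda_D}{2y}=\sum_{k\geq0}\ \sum_{\ell\in\cP_k,\ \ell\mid D}v_\ell+O(1/y).
\]

Fix an integer $J\geq0$. By Lemma \ref{lem:mertens}, the probability that $D$ has a prime factor with $n_\ell>h+J$ is $O(y/2^{h+J})=O(2^{-J})$. Again by that lemma, the primes $\ell>X^{1/y}$ with $n_\ell\leq h+J$ have mean contribution
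\[
\ll\sum_{k\leq h+J}\frac{2^k}y\cdot\frac{\log y+k+1}{2^k}\ll_J\frac{(\log y)^2}y.
\]
It remains to study
\[
Z:=\sum_{\ell\in\mathcal Q,\ \ell\mid D}v_\ell,\qquad\mathcal Q:=\bigcup_{k\leq h+J}\{\ell\in\cP_k\mid\ell\leq X^{1/y}\}.
\]
On $\mathcal Q$ we have $v_\ell\leq2^{J+1}$.

Let $Z':=\sum_{\ell\in\mathcal Q}v_\ell I_\ell$, where the $I_\ell$ are independent Bernoulli variables with means $1/(\ell+1)$. Expanding the $s$-th powers and using \eqref{eq:sieve}, we find that the $s$-th moments of $Z$ and $Z'$ differ by $O_{s,J}(X^{2s/y-1/2})$. The difference still tends to zero after $\log y/\log2$ is subtracted from both variables.

The $s$-th cumulant of $Z'$ is $\sum_{\ell\in\mathcal Q}v_\ell^s(\ell^{-1}+O_s(\ell^{-2}))$. The error terms have sum $o(1)$ by dominated convergence, since the $v_\ell$ are bounded and each tends to zero. By Lemma \ref{lem:mertens},
\[
\sum_{\ell\in\mathcal Q}\frac{v_\ell^s}\ell=\Bigl(1+O_J\Bigl(\frac{\log y}y\Bigr)\Bigr)\sum_{u=-h}^{J}\bigl(2^u\xi(X)\bigr)^{s-1}.
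\]
For $s=1$ this is $h+J+1+o(1)$. Hence the mean of $Z'-\log y/\log2$ tends to $J+1+\log\xi/\log2$. For $s\geq2$, its $s$-th cumulant tends to $\sum_{u\leq J}(2^u\xi)^{s-1}$.

These limits are the cumulants of the law $\mathcal S_{\xi,J}$ obtained by restricting the sum in \eqref{eq:cf} to $u\leq J$. Its characteristic function is entire, so it is determined by its moments. Thus $Z-\log y/\log2$ converges in law to $\mathcal S_{\xi,J}$. As $J\to\infty$, the laws $\mathcal S_{\xi,J}$ tend to $\mathcal S_\xi$ and the discarded probability $O(2^{-J})$ tends to zero. This proves the first assertion.

Every sequence $X\to\infty$ has a subsequence on which $\xi(X)$ converges. So the normalized variables are tight, and the second assertion follows.

Every $\xi\in[1,2)$ is a value of $\xi(X)$ for arbitrarily large $X$. If a nondegenerate limit law existed, the convergence of types theorem would make all the $\mathcal S_\xi$ affine images of one another, with positive slopes. The L\'evy measure of $\mathcal S_\xi$ has mass $1/x$ at each $x\in2^\Z\xi$. After dilation by $b>0$, it has mass $b/x$ at each $x\in2^\Z b\xi$. This is the L\'evy measure of some $\mathcal S_{\xi'}$ with $\xi'\in[1,2)$ only if $b=1$ and $\xi'=\xi$, a contradiction.
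\end{proof}

\section{Examples}\label{sec:ex}

\begin{exa}[Negative discriminant]
Let $E$ be the curve $y^2+y=x^3-x^2$, of conductor $11$. Then $K=K_0(E)=K_1(E)$ is generated by the real root $\vartheta$ of $X^3-2X^2+2$. Let $\varphi$ be the even symbol of $E$. The classical value $L(E,1)/\Omega=1/5$ for the optimal curve gives $\varphi(0)=2c$ with $c\in\Z_2^\times$. The Hecke relations with $a_2=-2$ and $a_3=-1$ give
\[
\varphi(1/3)=-3c,\qquad\varphi(1/4)=7c,\qquad\varphi(1/8)+\varphi(5/8)=-6c.
\]
The matrix $\smat{1&0\\-11&1}$ fixes $0$ and sends $1/8$ to $-1/3$, so $\varphi(1/8)=-3c$. Thus $\theta_0=7c$ and $\theta_1=-3c(2+T)$, and $(\lambda^\sharp,\lambda^\flat)=(1,0)$. Since $w(E)=1$, every supersingular curve $A$ with $A[2]\cong E[2]$ satisfies
\[
\lambda^\sharp(A,\omega^i)=w(A),\qquad\lambda^\flat(A,\omega^i)=w(A)-1\qquad(i=0,1).
\]
The table lists two such curves. Neither is a quadratic twist of $E$.
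\[
\begin{array}{c|c|c|c|c}
A&N_A&2x\text{ at the real point of order }2&w(A)&(\lambda^\sharp,\lambda^\flat)\\\hline
y^2+y=x^3+2x&77&2+\vartheta-2\vartheta^2&3&(3,2)\\
y^2+y=x^3-x^2-7x+10&121&5\vartheta-2\vartheta^2&2&(2,1)
\end{array}
\]
\end{exa}

\begin{exa}[Positive discriminant]
Let $E$ be the curve $y^2+y=x^3-x$, of conductor $37$, so that $w(E)=1$. The computation in \cite[\S5]{Ada} gives $(\lambda^\sharp,\lambda^\flat)=(1,2)$ for $\omega^0$.

Let $\varphi$ be the odd symbol of $E$. Solving the Manin relations at level $37$ together with $\bT_2\varphi=-2\varphi$, one finds that every Manin symbol is $0$ or $\pm\varphi(1/4)$, and that $\varphi(1/8)=\varphi(5/8)=-\varphi(1/4)$. So $\varphi(1/4)$ is a unit, and $(\lambda^\sharp,\lambda^\flat)=(1,0)$ for $\omega^1$.

Number the three cubic fields by increasing roots. Theorem \ref{thm:three} supplies the middle column of the following table.
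\[
\begin{array}{c|ccc}
&K^{(1)}&K^{(2)}&K^{(3)}\\\hline
\lambda^\sharp(K)&0&\text{even and}\geq2&0\\
\lambda^\flat(K)&1&-1&-1
\end{array}
\]
In particular, the exceptional field can depend on $*$. Since $\#E(\F_3)=7$, we have $w(E^{-3})=w(E)$. So $E$ and $E^{-3}$ have the same $2$-torsion module and the same local terms, and yet $\lambda^\flat(E,\omega^0)=2$ and $\lambda^\flat(E^{-3},\omega^0)=0$.
\end{exa}

\end{document}
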